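# Hidden transient chaos is typical in the weakly driven Rabinovich–Fabrikant system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hidden transient chaos of the Rabinovich–Fabrikant (RF) system was observed numerically in [1], at one pair of parameters. We prove it, without computer assistance, for every sufficiently small $b$ and an open set of values of $a$ that has density one at $a=0$. The transients are generated by a symmetric pair of hyperbolic chaotic saddles. Their stable manifolds lie on the common boundary of the basins of the two stable equilibria and of infinity.

## 1 Introduction

Following Leonov and Kuznetsov [6], an attractor is hidden if it cannot be reached from small neighborhoods of the equilibria. The same distinction applies to transient chaos [1,7], in which a trajectory follows a nonattracting chaotic set, or chaotic saddle, before settling down [8]. Simulation can establish neither property. A finite run does not separate transient from sustained chaos, and finitely many runs do not exhaust a neighborhood of an equilibrium.

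The RF system [2] is a standard example. Hidden chaotic attractors were reported in [3,4], and the pictures in [5] suggest fractal basin boundaries. Danca [1] found hidden chaotic transients at $a=0.1$, $b=0.279$, and proposed the study of the underlying chaotic saddles and lifetimes. These results are numerical and concern individual parameter values.

Here we prove that, for small $b$, chaotic saddles exist for *all* small $a$ and are hidden for *almost all* small $a$, in the sense of density. We also determine the orders of their entropy and escape rate, and where nearby trajectories go.

The proof uses geometric singular perturbation theory [13,14] and an entry–exit relation [11,12]. Fowler and McGuinness [9] showed by matched asymptotics how a slow passage through a turning point creates a many-cusped return map in the Lorenz system. Horseshoes made of orbits that follow a repelling slow manifold are classical [10]. The main additional steps are a global inequality for the limiting return map and a parameter exclusion for the separatrices.

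Section 2 treats the equilibria and the limit $a=0$. Section 3 states and proves the main theorem, and Section 4 discusses its scope.

## 2 The RF system

The system is
$$
\dot x=y(z-1+x^2)+ax,\qquad \dot y=x(3z+1-x^2)+ay,\qquad \dot z=-2z(b+xy).\tag{1}
$$
Its divergence is $2(a-b)$. The symmetry $(x,y,z)\mapsto(-x,-y,z)$ sends each trajectory to its twin. The plane $z=0$ is invariant, and we work in the physical half-space $z\ge0$.

Unless stated otherwise, $b\in(0,1)$ is fixed and $a$ is small. Constants $c,C,\beta>0$ do not depend on $a$, and $\asymp$ means equality up to such factors.

Let $r^2=x^2+y^2$. The first integrals of the case $a=b=0$,
$$
I=r^2+4z,\qquad H=z(x^2-1+z/2),
$$
satisfy
$$
\dot I=2aI-8(a+b)z,\qquad \dot H=2(a-b)H+2az-(a+b)z^2.\tag{2}
$$
Put $I_c=1+b^2$ and $s(I)=\sqrt{(I-1)_+}$. Where $x\ne0$, the slope $m=-y/x$ satisfies
$$
\dot m=I-1-m^2-z(7-m^2),\qquad \dot z=2z(mx^2-b),\qquad x^2=\frac{I-4z}{1+m^2}.\tag{3}
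$$

### 2.1 Neighborhoods of the equilibria

Apart from the origin $X_0^*$, the equilibria are given by
$$
xy=-b,\qquad z=1-(1-a/b)x^2,\qquad x^2\big(4-(4-3a/b)x^2\big)=ab .
$$
They are $X_{1,2}^*=(\mp1,\pm b,0)+O(a)$ and a pair $X_{3,4}^*$ with $I=4b/a+O(1)$. We take $y>0$ at $X_3^*$.

Let $B_1,B_2$ be the basins of $X_{1,2}^*$, and let $B_\infty$ be the set of points whose trajectories tend to infinity. By (2), solutions exist for all $t\ge0$ and eventually satisfy $H<3/2$, hence $z<3$. Thus $B_\infty$ consists of the trajectories that enter the forward invariant set $\{H<3/2,\ aI>12(a+b)\}$. In particular, it is open in $\{z\ge0\}$.

**Lemma 1.** *Every point near $X_0^*$ lies on the $z$-axis, where it converges to $X_0^*$, or lies in $B_\infty$.*

*Proof.* Take a cylinder $r\le r_0$, $z\le h_0$ with $r_0^2<b$ and $h_0<a/4$. In it $z$ does not increase and $(r^2)^{\cdot}\ge ar^2$, so points off the axis leave through $r=r_0$. The plane $z=0$ minus the origin lies in $B_\infty$, as noted in [3]. By openness, so does the side $r=r_0$ when $h_0$ is small. ∎

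**Lemma 2.** *$X_1^*$ is a sink. There is a neighborhood $U$ of $(-1,b,0)$ such that each compact subset of $U\cap\{z>0\}$ lies in $B_1$ for all small $a$.*

*Proof.* For $a=0$, the point $(m,z,I)=(b,0,I_c)$ has eigenvalues $-2b,0,0$. Take a center manifold $m=m_c(z,I,a)$, with $m_c(0,I,0)=s(I)$. Differentiating the invariance equation in $z$ at this point gives $-4=-2b\,\partial_zm_c-7+b^2$, so $\partial_zm_c=(b^2-3)/(2b)$.

With $\tau=\frac12\ln I$ and $Z=4(a+b)z/I$, the reduced system is
$$
\dot\tau=a-Z,\qquad \dot Z=Z\,g(\tau,Z,a),\qquad g=2(m_cx^2-b)-2(a-Z).
$$
At the same point,
$$
\partial_Ig=\frac1b,\qquad \partial_zg=-\frac{(1-b^2)(3-b^2)}{b(1+b^2)}.
$$
Hence $g_\tau>0>g_Z$ in a fixed box, and the equilibrium $(\tau_a,a)$ is a sink. The function
$$
W=Z-a-a\ln(Z/a)+\int_{\tau_a}^{\tau}g(\sigma,a,a)\,d\sigma
$$
satisfies $\dot W=(Z-a)\big(g(\tau,Z,a)-g(\tau,a,a)\big)\le0$.

For a fixed small $w_0$, the set $\{W\le w_0\}$ is compact in the part $Z>0$ of the box. By LaSalle's principle it is attracted to the sink. As $a\to0$, the function $W$ converges locally uniformly in $Z>0$ to $Z+\int_{\tau_0}^\tau g(\sigma,0,0)\,d\sigma$. This gives the claim on the center manifold.

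Nearby trajectories are asymptotic to it along stable fibres. The fibres of points of the invariant plane $z=0$ lie in that plane, so the projection along fibres preserves the condition $z>0$. ∎

Let $\Omega=\{z>0,\ H<0,\ r>0\}$.

**Lemma 3.** *There are compact sets $S_a$, depending continuously on $a>0$, such that every trajectory starting near $X_3^*$ converges to $X_3^*$, tends to infinity, or meets $S_a$. There is $Y_0\in\Omega$ such that, with $S_0=\{Y_0\}$,*
$$
|Y-Y'|\le C\big(|a-a'|+e^{-c/a}\big)\qquad(Y\in S_a,\ Y'\in S_{a'},\ 0\le a'\le a).\tag{4}
$$

*Proof.* For $y>0$ put $\varepsilon=I^{-1/2}$, $x=\varepsilon(u-b)$, $z=1+\varepsilon v$ and $w=(u,v)$. Then $\dot\varepsilon=\varepsilon(-a+O(\varepsilon^2))$ and
$$
\dot u=\frac v\varepsilon+(u-b)^2+2a(u-b)+O(\varepsilon),\qquad
\dot v=-\frac{2u}\varepsilon-2uv+av+O(\varepsilon),
$$
with analytic remainders. The leading linear part is invertible. We can therefore shift $w$ by a polynomial in $\varepsilon$ of size $O(\varepsilon)$, found order by order, so that $\dot w=O(\varepsilon^4)$ at $w=0$.

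For small $w,\varepsilon,a$, the Jacobian in $w$ is close to
$$
\begin{pmatrix}-2b&1/\varepsilon\\-2/\varepsilon&0\end{pmatrix}.
$$
Along this matrix, the form $\|w\|^2=2u^2+v^2-2b\varepsilon uv$ has derivative $-2b(2u^2+v^2)+O(\varepsilon|w|^2)$. So the $w$-equation contracts at rate at least $b/2$, and $\|w\|^{\cdot}\le-\frac b2\|w\|+C\varepsilon^4$.

Fix $I_1$ large. The tube $\{\|w\|\le\varepsilon^3,\ I\ge I_1\}$ cannot be left through its side. Since $w=O(\varepsilon)$ at $X_3^*$, the same inequality places $X_3^*$ in its interior. In the tube $z=1+O(\varepsilon^2)$. Hence $I\to\infty$ once $I\ge8b/a$, while $-9b\le\dot I\le-5b$ for $I\le b/a$.

Suppose a complete trajectory stays in the block $b/a\le I\le8b/a$ of the tube, and let $(\delta w,\delta I)$ be its difference from $X_3^*$. Then $\delta w$ obeys a contracting equation with forcing $O(a^2|\delta I|)$, and
$$
\delta\dot I=(2a+O(a^2))\,\delta I+O(\sqrt a\,|\delta w|).
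$$
Thus $\sup|\delta w|\le Ca^2\sup|\delta I|$ and $\sup|\delta I|\le Ca^{-1/2}\sup|\delta w|$, so both vanish. Consequently, a forward trajectory that stays in the block converges to $X_3^*$.

Let $S_a$ be the image on $I=I_1$ of the cross-section $I=b/a$ of the tube. For $a=0$, compactness gives a solution that lies in the tube for all $I\ge I_1$. Let $Y_0$ be its point on $I=I_1$, where $H$ is close to $-1/2$.

Finally, compare two solutions at equal values of $I\in[I_1,b/a]$. In the tube $\dot w=O(\varepsilon^2)$, and the two values of $\dot I$ differ by $O(I|a-a'|+\varepsilon|\delta w|)$. So $\delta w$ obeys a contracting equation with forcing $O(|a-a'|)$, which gives (4). ∎

### 2.2 The limit $a=0$

Put $\xi=(p,q)=\sqrt z\,(x,y)$. Then $|\xi|^2=z(I-4z)$ and
$$
\dot p=(a-b)p+(z-1)q,\qquad \dot q=(7z+1-I)p+(a-b)q.\tag{5}
$$
We call $\{\xi=0,\ I>0\}$ the *slow line*. It represents the plane $z=0$. Near it, $z=O(|\xi|^2)$ is analytic in $(\xi,I)$. On it $\dot I=2aI$, and the transverse eigenvalues are $a-b\pm\sqrt{I-1}$.

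For the rest of this section let $a=0$. The slow line then consists of equilibria, which are attracting for $I<I_c$ and saddles for $I>I_c$. For $E>I_c$, let $\Gamma_E^\pm$ be the two unstable orbits of the point $I=E$, which start with $\pm p>0$. By (2), $\Omega$ is forward invariant and contains $\Gamma_E^\pm$. In $\Omega$,
$$
x^2<1,\qquad z<2,\qquad z\ge|H|\ge|H(0)|e^{-2bt}.\tag{6}
$$

**Lemma 4.** *The trajectory of any $X\in\Omega$ converges to the slow line at a level $\ell(X)\in(0,I_c)$. If $\ell(X)>1$, then $m\to s(\ell(X))$.*

*Proof.* Since $\dot I=-8bz$, we have $I\downarrow\ell$, $\int z\,dt<\infty$ and $z\to0$. Also $(r^2)^{\cdot}\ge-4zr^2$, so $\ell>0$.

Let $\ell>1$. The polar angle of $(x,y)$ satisfies $\dot\vartheta=1-\ell\cos^2\vartheta+o(1)$, so $m\to\pm s(\ell)$ and $x^2\to1$. The negative sign would make $z$ decay faster than (6) allows. Hence $\dot z/z\to2(s(\ell)-b)$, and $\ell\le I_c$.

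Suppose $\ell=I_c$. Then $\dot z/z\to0$, so $(I-I_c)/z=8b\int_t^\infty z\,dt'/z(t)\to\infty$. From $(m-s)^{\cdot}=-(m+s)(m-s)+O(z)$ we get $m-s(I)=O(z)$. Thus $\dot z/z=2(s(I)-b)+O(z)$ is eventually positive, a contradiction. ∎

By normal attraction, $\ell$ is smooth and the convergence is locally uniform and exponential [13]. Write $\ell(E)$ for its value on $\Gamma_E^\pm$. Define
$$
G(I)=\int_{I_c}^I\frac{s(u)-b}{u}\,du .
$$
This function decreases on $(0,I_c)$ and increases to infinity on $(I_c,\infty)$. For $\ell<I_c$, define $\Psi(\ell)>I_c$ by $G(\Psi(\ell))=G(\ell)$. All that we need from the limit system is the following condition:
$$
G(\ell(E))<G(E)\ \text{ for all }E>I_c,\qquad\text{and}\qquad \ell(E)<1\ \text{ for some }E.\tag{D}
$$

**Proposition 5.** *Condition (D) holds for all sufficiently small $b>0$.*

*Proof.* In this proof, $b\to0$.

*Step 1: $E\ge3/2$.* The function $K=H+I/4-I^2/32$ satisfies
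$$
4K=\Big(1-\frac I4\Big)r^2+\frac{r^4}8+4zx^2,\qquad \frac{dK}{dI}=\frac{3x^2-y^2}{16}.
$$
Moreover $|d\ln r^2/dI|\le1/(2b)$. Let $I_0=\min(E,8.1)$. By (6), $r^2\ge0.1$ at $I=I_0$.

For $I\le3.9$ we have $r^2\le160K$, hence $|dK/dI|\le30K$. The final value of $K$ is at most $\ell/4$. Therefore $\ell\ge c\exp(-(I_0-3.9)_+/(2b))$ with $c$ absolute, and
$$
G(\ell)\le\tfrac12(I_0-3.9)_++O(b).
$$
On the other hand, $G(E)\ge G_0(I_0)-O(b)$, where $G_0=2(s-\arctan s)$. Since $0<G_0'\le1/2$ and $G_0(8.1)>2(2.66-\pi/2)>2.1$, the required inequality follows.

*Step 2: integral identities for $E\le3/2$.* Put $J=I-1$, $D=E-\ell$ and $h=H/z$. Along $\Gamma_E^+$ define
$$
\langle\phi\rangle=\int\phi z\,dt\Big/\int z\,dt .
$$
Because $dI=-8bz\,dt$, the variable $J$ is uniformly distributed on $[\ell-1,E-1]$. Let $\bar J$ be its mean. For $f=f(J)$, integrating the derivatives of $fz$, $z^2$ and $fH$ gives
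$$
\langle f(b+xy)\rangle=-4b\langle f'z\rangle,\qquad \langle z(b+xy)\rangle=0,\qquad \langle fh\rangle=-4\langle f'H\rangle-\tfrac12\langle fz\rangle.\tag{7}
$$
Next, $(zxy)^{\cdot}=-2bzxy+zR$, where
$$
R=-2J+\tfrac{21}2z+\tfrac32Jz-7z^2+6H+(1-J)h .
$$
For affine $f$, integrating $(fzxy)^{\cdot}$ gives $\langle fR\rangle=-2b^2\langle f\rangle-16b^2f'\langle z\rangle$. Eliminate $h$ by (7), and use
$$
zy^2=Jz-\tfrac72z^2-H.\tag{8}
$$
The result is
$$
\langle f\,(J-b^2)\rangle=\langle f\,(5z+zy^2+6H)\rangle+f'\langle8b^2z-2(1-J)H\rangle.\tag{9}
$$
By (2), $|H|\le b\int z^2dt=D\langle z\rangle/8$. Taking $f=1$ in (9), we find
$$
\bar J-b^2\ge(5-3D/4)\langle z\rangle>0.\tag{10}
$$

*Step 3: the inequality for $E\le3/2$.* Suppose $G(\ell)\ge G(E)$ along a sequence $b\to0$. By (10), $G(\ell)\le2b(E-1)$, whereas $G(E)\ge\frac49(E-1)^{3/2}-\frac23b(E-1)$. Hence $j=J/b^2$ and $d=D/b^2$ are bounded. Put
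$$
z_0=\langle z\rangle/b^2,\qquad z_1=\langle(J-\bar J)z\rangle/b^4 .
$$
By (8), $\langle zy^2\rangle=O(b^2)\langle z\rangle$. Taking $f=1$ and $f=J-\bar J$ in (9) gives
$$
\bar j-1=(5+o(1))z_0,\qquad d^2/12\le(8+d/4+o(1))z_0+5z_1.\tag{11}
$$

To bound $z_1$, let $\psi=1+xy/b$ and $u=2(j-\bar j)/d$, so that $u$ is uniform on $[-1,1]$. By (7),
$$
\langle\psi\rangle=0,\qquad\langle\psi u\rangle=-8z_0/d,\qquad\langle\psi(u^2-\tfrac13)\rangle=-32z_1/d^2 .
$$
Also $\langle x^2y^2\rangle\le\langle y^2\rangle=\bar J-3\langle z\rangle$, so $\langle\psi^2\rangle\le(2+o(1))z_0$. Bessel's inequality yields
$$
192z_0^2/d^2+11520z_1^2/d^4\le(2+o(1))z_0 .
$$
Maximizing over $z_0$ gives $z_1\le d^3/1400$. Use this bound in (11) when $d\le5$, and the trivial bound $z_1\le dz_0/2$ when $d\ge5$. We obtain
$$
\bar j\ge1+d^2/30\quad(d\le5),\qquad \bar j\ge7/5\quad(d\ge5).
$$

We claim that $\Phi=\langle\sqrt{j_+}\rangle\ge1+cd^2$. There are two cases.

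- Suppose $j\ge0$ throughout. If $d\ge5$, then $\Phi\ge\frac23\sqrt5$. If $d\le5$, write the endpoints of $j$ as $(\sigma\pm\tau)^2$. Then $d=4\sigma\tau$ and $\Phi=\sigma+\tau^2/(3\sigma)$, so
$$
\Phi^2-1=\bar j-1+\tau^2\Big(\frac{\bar j}{9\sigma^2}-\frac49\Big)\ge\tau^2\Big(\frac{8\sigma^2}{15}+\frac1{9\sigma^2}-\frac49\Big)\ge\frac{\tau^2}{25}.
$$
- Suppose $j$ takes negative values. Then $d>2$ and $\Phi=\frac2{3d}(\bar j+d/2)^{3/2}$, so it suffices to show $\bar j+d/2\ge(3d/2)^{2/3}+c$. Two tangent lines give $(3d/2)^{2/3}\le\min(\frac34+\frac{2d}3,\ \frac43+\frac d2)$. For $d\le5$, the first leaves a margin $(d-\frac52)^2/30+\frac1{24}$. For $d\ge5$, the second leaves a margin $\frac1{15}$.

Since $|s(I)-b|\le D/b$ and $I_c/I=1+O(D)$, the claim gives
$$
G(E)-G(\ell)=\frac{Db}{I_c}\big(\Phi-1+O(b^2d^2)\big)>0,
$$
a contradiction.

*Step 4: $\ell(E)<1$ for some $E$.* Suppose $\ell(E)\ge1$ for all $E$, and count the zeros of $y$ on $\Gamma_E^+$. They are simple, because $\dot y=x(3z+1-x^2)$. By (8), a zero requires both $z\ge2J/7$ and $z^2\ge2|H|/7$.

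Locally uniformly in $E$, the first condition fails near $t=-\infty$. It also fails near $t=+\infty$ if $\ell(E)>1$. Near a value with $\ell(E)=1$ we have $z=O(e^{-3bt/2})$, so the second condition fails for large $t$ by (6). The number of zeros is therefore independent of $E$.

As $E\downarrow I_c$, we have $D\to0$ by the first part of (D). Hence $z\to0$ and $J\to b^2$ uniformly, and the number is zero. But for $b=0$ and $E=2$, the orbit satisfies $z=2(1-x^2)$ and $y^2=7x^2-6$, and it crosses $y=0$ transversally. This crossing persists for small $b$, a contradiction. ∎

## 3 Hidden transient chaotic sets

We use a uniform version of the definition in [1,7].

**Definition.** A compact invariant set is *hidden* if all forward trajectories from some neighborhood of the equilibria stay at a fixed positive distance from it.

The *escape rate* of such a set is the exponential decay rate, as $T\to\infty$, of the volume of the points that remain near it for $0\le t\le T$.

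**Theorem.** *Let $b\in(0,1)$ satisfy (D), as every sufficiently small $b$ does. There is $a_0>0$ with the following properties.*

1. *For every $a\in(0,a_0)$, system (1) has a symmetric pair of locally maximal hyperbolic sets $\Lambda_a^\pm\subset\{z>0\}$. Each is the suspension of a horseshoe on $N\asymp1/a$ symbols and has topological entropy $\asymp a\ln(1/a)$.*
2. *The chaos is transient. The stable manifold of $\Lambda_a^\pm$ has zero volume, and the escape rate is $\asymp1$. Every point of the stable manifold lies on the boundary of each of $B_1$, $B_2$ and $B_\infty$. The horseshoe lies in a cross-section of fixed size, and the proportion of that section lying in $B_1\cup B_2$ tends to $1$ as $a\to0$.*
3. *There is an open set $\mathcal A\subset(0,a_0)$ with*
$$
\lim_{\alpha\to0}\frac{|\mathcal A\cap(0,\alpha)|}{\alpha}=1
$$
*such that, for $a\in\mathcal A$, every trajectory starting near an equilibrium tends to an equilibrium or to infinity. For these $a$, every compact invariant set in $\{z>0\}$ without equilibria is hidden. In particular, $\Lambda_a^\pm$ are hidden.*

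### 3.1 Passage along the slow line

We use two standard consequences of normal hyperbolicity [13,14].

**(F1)** On a small closed ball $Q\subset\Omega$, the function $\ell(X)$ extends to a $C^2$ function $\ell(X,a)$ whose level sets are the stable fibres. The trajectory of $X$ approaches the solution $\tilde I(t)=\ell(X,a)e^{2at}$ on the slow line exponentially, as long as $\tilde I$ stays in a compact part of $(0,I_c)$.

**(F2)** Near a compact segment of the slow line in $I>I_c$, there are coordinates $(\eta,\zeta,L)$ with $|\eta|,|\zeta|\le\eta_0$, in which
$$
\dot\eta=\eta\big(\lambda+O(|\eta|+|\zeta|)\big),\qquad
\dot\zeta=\zeta\big(-s(L)-b+O(a+\eta_0)\big),\qquad
\dot L=2aL+O(|\eta\zeta|).\tag{12}
$$
Here $\lambda=\lambda(L,a)=s(L)-b+O(a)$, and $L=I$ on the line. The coordinates respect the symmetry and have any prescribed finite smoothness, also in $a$. For $a=0$, the point $(\pm\eta_0,0,E)$ lies on $\Gamma_E^\pm$.

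Fix $I_{\rm in}>I_c$ below all values of $\Psi(\ell)$ on $Q$, and take a segment in (F2) whose interior contains $I_{\rm in}$ and these values. Define $t_{\rm in}$ by $\tilde I(t_{\rm in})=I_{\rm in}$, and put
$$
M(t)=\exp\frac{G(\tilde I(t))-G(\ell(X,a))}{2a},\qquad M_{\rm in}=M(t_{\rm in}),\qquad
\Theta(I)=\int_I^1\frac{\sqrt{1-u}}{2u}\,du .
$$
Note that $M_{\rm in}\le e^{-c/a}$.

**Lemma 6.** *As $a\to0$, we have $|\xi(t_{\rm in})|\le e^{o(1/a)}M_{\rm in}$, and the following hold for $\eta_{\rm in}=\eta(t_{\rm in})$.*

*(a) If $\ell<1$ on $Q$, there are continuous functions $\rho>0$ and $\varphi$ such that, uniformly on $Q$,*
$$
\eta_{\rm in}=\rho(X)M_{\rm in}\big(\sin\theta+o(1)\big),\qquad\theta=\Theta(\ell(X,a))/a+\varphi(X).\tag{13}
$$

*(b) If $X\to X'$ with $\ell(X')>1$, or $X=X'+O(a)$ with $\ell(X')=1$, then $|\eta_{\rm in}|=e^{o(1/a)}M_{\rm in}$.*

*(c) Unless it first reaches the upper end of the chart, the trajectory exits at $\eta=\eta_0\operatorname{sign}\eta_{\rm in}$, with $\zeta=O(e^{-c/a})$ and $L=E^+$. Here*
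$$
G(E^+)=G(I_{\rm in})-2a\ln|\eta_{\rm in}|+a\kappa(E^+)+o(a)\tag{14}
$$
*for a continuous function $\kappa$.*

In particular, $E^+=\Psi(\ell)+o(1)$ in case (b), and also in case (a) when $\sin\theta$ stays away from zero.

*Proof.* For each $\gamma>0$, there is a smooth family of norms in which the linear part of (5) expands at rate at most $s(I)-b+\gamma$ for small $a$. Also $M(t)\le e^{-ct}$ on $[0,t_{\rm in}]$. Starting from (F1), a continuation argument therefore gives, on this interval,
$$
|\xi|\le C_\gamma e^{\gamma t}M(t),\qquad |\xi|+|I-\tilde I|\le Ce^{-\beta t}.\tag{15}
$$
Hence $\tilde\xi=e^{(b-a)t}\xi$ satisfies
$$
\dot{\tilde p}=-\tilde q,\qquad\dot{\tilde q}=(1-\tilde I)\tilde p\tag{16}
$$
up to errors $O(e^{-\beta t})$ in the coefficients.

(a) The equation $\ddot k=(\tilde I-1)k$ has a simple turning point in the slow time $at$. Choose a solution for which $(k,-\dot k)$ is tangent to $\{\eta=0\}$ at $t_{\rm in}$. Its direction there is within $O(a)$ of the decaying one. By the Airy connection formula [15, Ch. 11], it can be normalized so that
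$$
k=(1-\tilde I)^{-1/4}\big[\sin(\Theta(\tilde I)/a+\pi/4)+o(1)\big]\qquad(\tilde I\le1-c),
$$
$$
k=\tfrac12(\tilde I-1)^{-1/4}e^{-\int_0^ts(\tilde I)}(1+o(1))\qquad(\tilde I\ge1+c).
$$
The corresponding formulas hold for $\dot k$, and $|k|+|\dot k|\le e^{o(1/a)}e^{-\int_0^ts(\tilde I)}$ throughout.

The Wronskian $w=\tilde p\dot k+\tilde qk$ satisfies
$$
\dot w=O(e^{-\beta t})\,|\tilde\xi|\,(|k|+|\dot k|).
$$
While $\tilde I\le(1+\ell)/2$, the form $(1-\tilde I)\tilde p^2+\tilde q^2$ has logarithmic derivative $O(a+e^{-\beta t})$, so $|\tilde\xi|(|k|+|\dot k|)$ is bounded. Afterwards this product is at most $e^{o(1/a)}$, by (15). Thus, for fixed $T$,
$$
w(t_{\rm in})=w(T)+O(e^{-\beta T})+o(1).
$$

For $a=0$, the same form stays bounded away from zero. Hence $\tilde p=\rho_0\cos(\omega t+\varphi_0)+O(e^{-\beta t})$, where $\omega=\sqrt{1-\ell}$ and $\rho_0>0$, $\varphi_0$ are continuous in $X$. Letting $a\to0$ and then $T\to\infty$ gives
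$$
w(t_{\rm in})=\rho_0\sqrt\omega\,\sin\big(\Theta(\ell(X,a))/a+\varphi_0-\pi/4\big)+o(1).
$$
By the choice of $k$, the linear part of $\eta$ at $t_{\rm in}$ is a multiple of $p\dot k+qk$. The nonlinear part is $O(|\xi|^2)=o(M_{\rm in})$. Inserting the value of $k(t_{\rm in})$ gives (13).

(b) First let $a=0$. If $\ell(X')>1$, then $m\to s(\ell)>0$ by Lemma 4. If $\ell(X')=1$, then (16) gives $\tilde q\to q_\infty$ and $\tilde p=-q_\infty t+O(1)$. By (6) and (8), $q_\infty\ne0$, so $m\sim1/t$.

In both cases, for a large fixed $T$ and small $a>0$, we have $m(T)>1/(2T)$ and $\tilde I(T)\ge1$. By (3),
$$
\dot m=\tilde I-1-m^2+O(e^{-\beta t})(1+m^2).
$$
So $1/(2t)$ is a lower barrier for $m$, and $m$ stays bounded. It follows that $m=s(\tilde I)+o(1)$ at $t_{\rm in}$ and outside a set of times of length $o(1/a)$. Integrating $\dot p/p=(1-z)m+a-b$ proves (b).

(c) In (12), $\zeta$ starts exponentially small and decreases. Hence $L=\tilde I+O(e^{-c/a})$ throughout the chart. Now integrate $\dot\eta/\eta$. The term $\lambda$ contributes $(G(E^+)-G(I_{\rm in}))/(2a)$, plus a continuous function of $E^+$, plus $O(a)$. The integral of the $O(|\eta|)$ term converges to a continuous function of $E^+$, by dominated convergence with $\eta$ as the variable of integration. ∎

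**Corollary 7.** *Assume (D), and let $X'\in\Omega$. If $\ell(X')>1$, a fixed neighborhood of $X'$ lies in one of $B_1$, $B_2$ for small $a$. If $\ell(X')=1$, points $X'+O(a)$ lie in $B_1\cup B_2$ for small $a$.*

*Proof.* Put $\ell_1=\ell(X')$ and $\ell_{i+1}=\ell(\Psi(\ell_i))$. By (D), $G(\ell_{i+1})<G(\ell_i)$, so the sequence increases. By continuity its limit is $I_c$.

Let $a\to0$ and $X\to X'$ as in Lemma 6(b). After $i$ passages, the trajectory approaches one of $\Gamma^\pm_{\Psi(\ell_i)}$. For a large fixed $i$, this orbit meets $U\cap\{z>0\}$ or its twin, by Lemma 4. Lemma 2 now applies. A connected neighborhood contained in $B_1\cup B_2$ lies in one of them. ∎

### 3.2 The transient character

We prove parts 1 and 2 of the Theorem.

**The section.** By (D), $\ell(E)>1$ on $(I_c,\Psi(1)]$, hence on $(I_c,E_\flat]$ for some $E_\flat>\Psi(1)$. By the second part of (D) and the mean value theorem, there is $E_*>E_\flat$ with
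$$
\ell(E_*)<1,\qquad\ell'(E_*)\ne0,\qquad\Psi(\ell(E_*))<E_\flat .
$$
Take $I_{\rm in}<\Psi(1)$ and a chart extending beyond $E_*$. For a short interval $\mathcal J$ around $E_*$ and a much smaller $\zeta_0$, let
$$
\Sigma=\{\eta=\eta_0,\ |\zeta|\le\zeta_0,\ L\in\mathcal J\}.
$$
Lemma 6(a) applies on $\Sigma$. Since $I$ strictly decreases along $\Gamma_{E_*}^+$ when $a=0$, the first return to $\Sigma$ can occur only at the exit in Lemma 6(c). Call this return map $P$.

The phase $\theta$ changes by $\asymp1/a$ across $\Sigma$. So there are $N\asymp1/a$ *windows* $|\theta-j\pi|\le\pi/2$ that separate the two lateral sides. At the two ends of a path across a window, $\eta_{\rm in}$ has opposite signs and $E^+<E_\flat$. Between each end and the nearest zero of $\eta_{\rm in}$, formula (14) shows that $E^+$ takes every value from $E_\flat$ to beyond $\mathcal J$.

Let $K_j$ be the part of the $j$th window where $\eta_{\rm in}>0$ and $E^+\in\mathcal J$. On $K_j$ the ratio $\eta_{\rm in}/M_{\rm in}$ is exponentially small, so $\sin\theta=o(1)$.

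**Expansion.** Let $v=(\delta L,\delta\zeta)$ be tangent to $\Sigma$ at $X\in K_j$, and suppose it lies in the cone $|\delta\zeta|\le c_0|\delta L|$. For small $c_0$, the number $\delta\ell=D_X\ell(X,a)v$ satisfies $|\delta\ell|\asymp|\delta L|$. We claim that $DPv=(\delta E^+,\delta\zeta^+)$ satisfies
$$
|\delta E^+|\asymp e^{(G(E^+)-G(\ell))/(2a)}|\delta L|,\qquad|\delta\zeta^+|\le e^{-c/a}|\delta E^+|.\tag{17}
$$

Let $F$ be the vector field, and solve the variational equation with
$$
V(0)=F(X)-(2a\ell/\delta\ell)\,v .
$$
Since $D_X\ell\,F=2a\ell$, the solution $V=(\delta\xi,\delta I)$ is tangent to the stable fibres. Hence $\delta I=O(|\delta\xi|)$ until $\tilde I=1+b^2/2$, and $\delta\xi$ satisfies an equation of the same form as $\xi$.

From that time on, use $I$, and then $L$, as the independent variable. This amounts to adding multiples of $F$ to $V$. It changes $\delta\xi$ and its equation only by relative errors $O(|\xi|/a)$, which are exponentially small.

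The Wronskian argument of Lemma 6(a) therefore applies to $\delta\xi$. As $a\to0$, $V$ tends on bounded time intervals to the velocity of the limiting orbit. So $\tilde p$ is replaced by $\dot{\tilde p}-b\tilde p$, and at the entrance of the chart
$$
\delta\eta=\rho M_{\rm in}\big(\omega\cos\theta-b\sin\theta+o(1)\big),\qquad|\delta\zeta|\le e^{o(1/a)}M_{\rm in}.
$$
Thus $u=\delta\eta/\eta$ starts with $|u|\asymp M_{\rm in}/\eta_{\rm in}$, which is large. Linearizing (12) at fixed $L$ gives
$$
\dot u=O(\eta)u+O(1/a)\,\delta\zeta,\qquad
\delta\dot\zeta=\big(-s-b+O(a+\eta_0)\big)\delta\zeta+O(|\zeta|)u .
$$
Here $\int\eta\,dt=O(1)$ and $\zeta$ is exponentially small. So $u$ changes by a bounded factor, while $\delta\zeta/u$ remains exponentially small.

At the exit $d\ln\eta/dL\asymp1/a$, so $V$ shifts $E^+$ by an amount $\asymp a|u|$. This factor $a$ cancels the one in $V(0)$. Together with (14), this proves (17).

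**The horseshoe.** The expansion in (17) is at least $e^{c/a}$. The level curves of $E^+$ in $K_j$ are transverse to the cones, and they meet neither the window boundaries nor the lateral sides. They therefore join the top and bottom of $\Sigma$. So $K_j$ contains a full vertical strip that $P$ maps onto a full horizontal strip. Choose one such strip in each window.

The return time is $T=\ln(E^+/\ell)/(2a)+O(1)$. By Liouville's formula, $|\det DP|\asymp e^{2(a-b)T}$ is exponentially small. With (17), this shows that $DP^{-1}$ preserves and expands the complementary cones.

The Conley–Moser theorem [16, Ch. III] now gives a hyperbolic set conjugate to the full shift on $N$ symbols. It lies in the interior of the strips, so it is locally maximal. Let $\Lambda_a^+$ be its suspension and $\Lambda_a^-$ the twin, which passes through the twin section instead. Since $T\asymp1/a$, the entropy is $\asymp a\ln(1/a)$. This proves part 1.

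**Escape rate.** For a hyperbolic basic set of a $C^2$ flow, the escape rate is $\min_\mu(\chi_\mu-h_\mu)$, where $\chi_\mu$ is the positive Lyapunov exponent and $h_\mu$ is the entropy of an invariant measure $\mu$. If this number is positive, the stable manifold has zero volume [17]. Here $h_\mu\to0$. By (17), for small $\Sigma$ and $a$, every $\chi_\mu$ is arbitrarily close to
$$
\frac{G(E_*)-G(\ell(E_*))}{\ln(E_*/\ell(E_*))}>0 .\tag{18}
$$

**Basins.** Fix $\epsilon>0$. A point of $\Sigma$ with $|\sin\theta|\ge\epsilon$ exits near some $\Gamma^\pm_E$ with $E<E_\flat$. By Corollary 7 and compactness, all such points lie in $B_1\cup B_2$ for small $a$. Since $\partial_L\Theta(\ell)\ne0$ and $\varphi$ is continuous, the remaining points form a proportion $O(\epsilon)+o(1)$ of $\Sigma$.

The unstable manifold of a periodic orbit in $\Lambda_a^+$ contains a path across a window. On this path there are points that exit with $E^+=E_\flat$ and either sign of $\eta$. By Corollary 7 and symmetry, one lies in $B_1$ and the other in $B_2$.

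To find a point of $B_\infty$, follow the path after time $t_{\rm in}$. While $pq\ge0$, we have $\dot z=-2bz-2pq<0$, so $z$ stays exponentially small and $\dot I\ge aI$. At $pq=0$,
$$
(pq)^{\cdot}=(z-1)q^2+(7z+1-I)p^2<0 .
$$
The points that first enter $\{p>0>q\}$, and those that first enter $\{q>0>p\}$, therefore form disjoint open subsets of the path. These two sectors are forward invariant within the chart, so each subset contains one end of the path. By connectedness, some point enters neither sector, and it lies in $B_\infty$.

Thus the unstable manifold meets all three open basins. As in [18], the inclination lemma places the stable manifold of the periodic orbit on the boundary of each. This manifold is dense in the stable manifold of $\Lambda_a^+$, which proves part 2.

### 3.3 The hidden character

We prove part 3. Let
$$
\mathcal A=\{a:\ S_a\subset B_1\cup B_2\}.
$$
This set is open, because $S_a$ is compact and varies continuously, and the sinks persist.

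**Hiddenness.** Let $a\in\mathcal A$. Take the cylinder of Lemma 1, the block of Lemma 3 and its twin, and compact trapping neighborhoods of $X_{1,2}^*$. Every point of these sets tends to an equilibrium or to infinity.

Trajectories leave these sets only through a compact subset of $B_1\cup B_2\cup B_\infty$, on which the convergence is uniform. So the closure of their forward orbit also consists of points that tend to an equilibrium or to infinity. It is therefore at a positive distance from every compact invariant set without equilibria. Trajectories in $z<0$ remain there, so they cannot approach a compact subset of $\{z>0\}$.

**Density.** We show that
$$
\big|\{\sigma\in[0,1]:\ 1/(\nu+\sigma)\notin\mathcal A\}\big|\to0\qquad(\nu\to\infty),
$$
which implies density one. By dominated convergence, it suffices to prove the following. Every sequence $\nu_n\to\infty$ has a subsequence such that, for all but countably many $\sigma$, the parameter $a=1/(\nu_n+\sigma)$ belongs to $\mathcal A$ for all large $n$.

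Put $\ell_1=\ell(Y_0)$, $E_i=\Psi(\ell_i)$ and $\ell_{i+1}=\ell(E_i)$. As in Corollary 7, $\ell_i\uparrow I_c$. So $\ell_i<1$ exactly for $i\le i_0$, with $i_0$ finite. If $i_0=0$, then (4) and Corollary 7 show that $\mathcal A$ contains all small $a$.

Otherwise, pass to a subsequence along which $\nu_n\Theta(\ell_i)$ converges modulo $\pi$ for each $i\le i_0$. By (4), we may also assume that $\nu_n(Y_n-Y_0)$ converges for some $Y_n\in S_{1/\nu_n}$. The parameters $a$ and $1/\nu_n$ differ by $O(a^2)$, so (4) gives
$$
\ell(Y,a)=\ell_1+au_1+o(a)\qquad\text{uniformly for }Y\in S_a,
$$
with $u_1$ independent of $\sigma$.

Suppose that, before its $i$th passage, the trajectory is within $O(a)$ of a fixed point of $\Omega$ and has $\ell(X,a)=\ell_i+au_i+o(a)$. Its phase in (13) then converges modulo $\pi$ to
$$
\theta_i(\sigma)=\Theta(\ell_i)\sigma+\Theta'(\ell_i)u_i(\sigma)+\text{const}.\tag{19}
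$$
If $\sin\theta_i\ne0$, then (13) and (14) give
$$
G(E^+)=G(\ell_i)+a\big(G'(\ell_i)u_i-2\ln|\sin\theta_i|+\text{const}\big)+o(a).
$$
Replacing the trajectory by its twin if necessary, the exit point is within $O(a)$ of a fixed point of $\Gamma_{E_i}^+$. The assumption then holds at the next step, with
$$
u_{i+1}=\mu_i\big(G'(\ell_i)u_i-2\ln|\sin\theta_i|\big)+\text{const},\qquad\mu_i=\frac{\ell'(E_i)}{G'(E_i)}.\tag{20}
$$
All constants are independent of $\sigma$. If $\sin\theta_i(\sigma)\ne0$ for every $i\le i_0$, Corollary 7 applies after the last of these passages. Then $a\in\mathcal A$ for large $n$.

It remains to show that only countably many $\sigma$ fail this condition. Regard (19) and (20) as a recursion for functions of $\sigma\in\mathbb R$. We claim that, on each component of its domain, $\theta_i$ is analytic and $|\theta_i|\to\infty$ at both ends.

This is true for the nonconstant affine function $\theta_1$. Assume it for $\theta_i$, with $i<i_0$. The zeros of $\sin\theta_i$ in a component are isolated and accumulate at both ends. So they divide the component into bounded intervals, at whose endpoints $u_i$ is finite and $\ln|\sin\theta_i|\to-\infty$.

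If $\mu_i\ne0$, then $|\theta_{i+1}|\to\infty$ at these endpoints, because $\Theta'(\ell_{i+1})\ne0$. If $\mu_i=0$, then $u_{i+1}$ is constant, $\theta_{i+1}$ extends to a nonconstant affine function on $\mathbb R$, and the recursion restarts. This proves the claim. Each step therefore excludes only countably many $\sigma$, and the proof of the Theorem is complete. ∎

## 4 Conclusion

For every sufficiently small $b$, hidden transient chaos occurs in the RF system for a proportion of the small values of $a$ that tends to one. The transients come from hyperbolic saddles and can be arbitrarily long. They can end at either stable equilibrium or at infinity, and most trajectories through the section end at an equilibrium.

The thresholds for $a$ and $b$ are not explicit, so the Theorem does not cover the pair $(0.1,0.279)$ of [1]. For any other $b<1$, the result for small $a$ reduces to checking (D) for the scalar function $\ell(E)$.

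The saddles are thin. By (18), their characteristic lifetime stays bounded as $a\to0$, whereas one excursion takes a time of order $1/a$. We do not claim that they are the sets seen in the simulations, and we do not exclude additional attractors. For $a\in\mathcal A$, any additional attractor in $\{z>0\}$ that contains no equilibrium must also be hidden.
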